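\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tf}{\tilde f}
\newcommand{\tg}{\tilde g}
\title{A short proof of the Virasoro Wick theorem\\ and of the SLE partition function martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Wick theorem of Bauer and Bernard for the
Virasoro algebra, and of their identification of a conformal partition
function with the local martingale of Lawler, Schramm and Werner. We write
the partition function of two hulls as a single contour integral, and then
differentiate the normal ordered side of the Wick identity. Along a
dilatation, this derivative gives the identity together with the convergence
of the operator product. Along the Loewner flow it gives the martingale. The
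argument applies to every positive energy representation and every central
charge.
\end{abstract}

\section{Introduction}

Critical systems in two dimensions can be studied through the operators of
conformal field theory (CFT) \cite{bpz}, or through the random hulls of the
Schramm--Loewner evolution (SLE) \cite{schramm}. On the probabilistic side,
the response of SLE to the removal of a fixed hull $A$ is governed by a local
martingale found by Lawler, Schramm and Werner \cite{lsw}. Bauer and Bernard
\cite{bb} recognized in it a partition function. They attach an operator
$G_f$ to each conformal map $f$ fixing $0$ or $\infty$, and their central
result reorders the operators of two disjoint hulls:
\begin{equation}\label{eq:wick0}
G_{f_A}^{-1}G_{f_B}=Z(A,B)\,G_{f_{\tilde B}}G_{f_{\tilde A}}^{-1}.
\end{equation}
Here $\tilde A=f_B(A)$, $\tilde B=f_A(B)$, and $\log Z(A,B)$ is an integral
of Schwarzian derivatives along a growth process. The martingale is a matrix
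element of (\ref{eq:wick0}), with $B$ the SLE hull.

\vspace{.3cm}

The proof in \cite{bb} first argues that the two operator products are
proportional, because they transform the stress tensor in the same way. It
then computes the variation of the ratio, and integrates it by means of a
fourfold integral which is shown not to depend on the growth process. The
left side of (\ref{eq:wick0}) is an infinite sum over intermediate states,
whose convergence is not established there.

The same reordering occurs in the sewing of spheres. Huang \cite{huang}
proves it as an identity of formal series (see also \cite{bhl}), identifies
the factors with uniformizing maps, and obtains convergence from the
deformation theory of complex structures and the determinant line bundle.
Gui \cite{gui} proves convergence of sewing in all genera, using sheaves of
conformal blocks. For unitary representations there is also the approach
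through the semigroup of annuli \cite{neretin,ht}.

\vspace{.3cm}

Our aim is to replace these arguments by one differentiation. Let
$F=f_{\tilde A}\circ f_B=f_{\tilde B}\circ f_A$. We \emph{define} $Z$ by
$$
\log Z=\frac{c}{24}\oint\log F'\;d\log\frac{f_A'}{f_B'},
$$
on a contour between the hulls, and we differentiate the right side of
(\ref{eq:wick0}), whose matrix elements are finite sums. When $B$ is
dilated, the result says that the sum over intermediate states is the Taylor
series of a function holomorphic on the closed unit disc. When $B$ grows by
SLE, it gives the martingale. No proportionality argument, formal
factorization or check of path independence is needed. Apart from Ito's
formula, the tools are Cauchy's theorem, the Fredholm alternative and the
integration of finite dimensional Lie algebras.

\vspace{.3cm}

Several ingredients are borrowed. The operators $G_f$ and their conjugation
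law are those of \cite{huang,bb}; we rederive them in a few lines. The
derivative in section \ref{sec:varW} is the variation computed in \cite{bb},
read in the opposite direction. Proving convergence by a differential
equation in a dilatation parameter goes back to Tsuchiya and Kanie
\cite{tk}. Our integral for $\log Z$ is a difference of two Bott--Thurston
cocycles \cite{bott}, which are related to conformal welding in \cite{ast}
and extended to complex deformations in \cite{mp}. The integral equation in
the appendix is a classical device for boundary problems with a shift
\cite{gakhov}. What we contribute is the way these are combined. The coherent
state representations and polynomial martingales of \cite{bb} are a separate
topic, which we do not discuss.

\section{Hulls and chordal SLE}

A hull is a connected, relatively closed subset $A$ of the upper half plane
$\mathbb H$ such that $\mathbb H\setminus A$ is a simply connected domain. We
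write $A^*$ for the closure, in the Riemann sphere, of the union of $A$ and
its mirror image. A conformal map $f_A:\mathbb H\setminus A\to\mathbb H$
extends by reflection to an injective meromorphic function off $A^*$.

Chordal SLE is the solution of
$$
\partial_tg_t(z)=\frac{2}{g_t(z)-\xi_t},\qquad g_0(z)=z,
$$
where $\xi_t$ is a Brownian motion of variance $\kappa t$. The points
$z\in\mathbb C$ whose solution has stopped by time $t$ form a symmetric,
compact, connected set $K_t^*$, which contains $0$ and increases with $t$.
The map $g_t=z+O(1/z)$ sends its complement conformally onto the complement
of a real interval containing $\xi_t$ \cite{lawler}. In particular
$k_t=g_t-\xi_t$ has no zero off $K_t^*$.

\section{Operators for finite deformations}

Throughout, $\oint$ is taken counterclockwise and includes the factor
$1/(2i\pi)$. A dot is a derivative with respect to the parameter of a family.
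We use the notations
$$
Sf=\Big(\frac{f''}{f'}\Big)'-\frac12\Big(\frac{f''}{f'}\Big)^2,
\qquad f_*v=(f'v)\circ f^{-1}.
$$

Let $M=\bigoplus_{m\ge0}M_m$ be a positive energy representation of the
Virasoro algebra, of central charge $c\in\mathbb C$. Thus each $M_m$ is
finite dimensional and $L_nM_m\subset M_{m-n}$. Put
$\overline M=\prod_mM_m$ and $M^*=\bigoplus_mM_m^*$. Statements about maps
from $M$ to $\overline M$ refer to their matrix elements between
$\bra y\in M^*$ and $\ket x\in M$.

For $v$ holomorphic near a Jordan curve surrounding $0$, set
$$
T[v]=\sum_nL_n\oint v(z)\,z^{-n-2}dz ,
$$
so that $T[z^{n+1}]=L_n$. For germs $u,v$ meromorphic at $0$ these operators
preserve $M$, and the Virasoro relations read
\begin{equation}\label{eq:vir}
\big[T[u],T[v]\big]=T[u'v-uv']+\frac c{12}\oint u'''v\,dz .
\end{equation}

\subsection{Construction}

Consider invertible germs $f$ fixing $0$, each given with a determination of
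$\log f'(0)$. Modulo $z^{N+2}$ they form a simply connected complex Lie
group, with global coordinates $\log f'(0),f''(0),\dots,f^{(N+1)}(0)$. Its
Lie algebra consists of the vector fields $u\partial_z$ with $u(0)=0$, taken
modulo $z^{N+2}$. By (\ref{eq:vir}), $u\partial_z\mapsto-T[u]$ represents
this algebra on the finite dimensional space $M_0\oplus\dots\oplus M_N$. The
representation therefore integrates to the group, compatibly for different
$N$. We obtain operators $G_f$ on $M$, holomorphic in the coordinates, with
\begin{equation}\label{eq:G}
G_{k\circ f}=G_fG_k,\qquad \dot G_f=-G_f\,T[\dot f\circ f^{-1}].
\end{equation}

The same construction applies to germs $g=z+O(1)$ at infinity, acting on the
quotients $\overline M/\prod_{m>N}M_m$. It gives operators $G_g$ on
$\overline M$ which satisfy (\ref{eq:G}) and have $\bra yG_g\in M^*$. These
are the operators of \cite{bb}, where (\ref{eq:G}) is the defining equation.
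In a highest weight module of weight $h$,
\begin{equation}\label{eq:hw}
G_f\ket h=f'(0)^{-h}\ket h,\qquad \bra hG_g=\bra h .
\end{equation}

\subsection{Conjugation}

For $f$ fixing $0$ and $v$ meromorphic at $0$,
\begin{equation}\label{eq:conj}
G_f^{-1}T[v]\,G_f=T[f_*v]+\frac c{12}\oint v\,Sf\,dz .
\end{equation}
To see this, join the identity to $f$ by a path of germs, with
$\dot f=u\circ f$, and put $w=f_*v$. Differentiating $w\circ f=f'v$ gives
$\dot w=u'w-uw'$. The chain rule for the Schwarzian gives
$\partial_sSf=(u'''\circ f)f'^2$, hence
$\partial_s\oint v\,Sf\,dz=\oint u'''w\,dz$. By (\ref{eq:vir}), the right
side $Y$ of (\ref{eq:conj}) satisfies $\dot Y=[T[u],Y]$. By (\ref{eq:G}),
$G_fYG_f^{-1}$ is then constant along the path, and it starts at $T[v]$.

\section{Wick's theorem}

\subsection{The commutative diagram}\label{sec:diag}

Let $\gamma$ be an analytic Jordan curve, with interior $D\ni0$ and exterior
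$D^*\ni\infty$. We call a pair $(f,g)$ \emph{admissible} for $\gamma$ if
\begin{itemize}
\item $f$ is holomorphic and injective near $\overline D$, with $f(0)=0$;
\item $g$ is meromorphic, injective and without zero near $\overline{D^*}$,
with $g=z+O(1)$ at infinity.
\end{itemize}
Families of pairs are understood to be admissible for a fixed $\gamma$, and
to be either $C^1$ in real parameters or holomorphic in complex ones. The
following fact is proved in the appendix.

\vspace{.3cm}

\noindent\emph{For an admissible pair, there are unique functions $\tf$,
holomorphic on and inside $g(\gamma)$ with $\tf(0)=0$, and $\tg$, holomorphic
on and outside $f(\gamma)$ with $\tg=z+O(1)$, such that}
\begin{equation}\label{eq:diag}
F:=\tg\circ f=\tf\circ g\qquad\mbox{\emph{near }}\gamma .
\end{equation}
\emph{They map these regions conformally onto the inside and the outside of
$F(\gamma)$. In a family, they have the same regularity in the parameters as
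$(f,g)$.}

\vspace{.3cm}

We take $\log g'$ and $\log\tg'$ to vanish at infinity, while $\log f'$ is
fixed by $\log f'(0)$. The relation
\begin{equation}\label{eq:logs}
\log F'=\log\tg'\circ f+\log f'=\log\tf'\circ g+\log g'
\end{equation}
then fixes $\log F'$ and $\log\tf'$, and so $G_{\tf}$. Define
\begin{equation}\label{eq:W}
\Lambda=\oint_\gamma\log F'\;d\log\frac{f'}{g'},\qquad
Z=e^{c\Lambda/24},\qquad
W(f,g)=Z\,G_{\tg}\,G_{\tf}^{-1}.
\end{equation}
If $g=z$, then $F=\tf=f$ and $\tg=z$, so $\Lambda=0$ and $W=G_f^{-1}$.
Similarly $\Lambda=0$ and $W=G_g$ if $f=z$.

A pair admissible for two nested curves has the same $W$ for both. Indeed,
(\ref{eq:diag}) continues $\tf$ across the ring between their images under
$g$, and $\Lambda$ is unchanged by Cauchy's theorem.

\subsection{The statement}

\noindent\textbf{Theorem.} \emph{Let $(f,g)$ be admissible for $\gamma$.}

\vspace{.2cm}

\noindent(i) \emph{If $\gamma$ is a circle centered at $0$, the sum over
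intermediate levels defining any matrix element of $G_f^{-1}G_g$ converges
absolutely, and}
\begin{equation}\label{eq:wick}
G_f^{-1}G_g=Z\,G_{\tg}\,G_{\tf}^{-1}.
\end{equation}

\noindent(ii) \emph{For any $\gamma$, (\ref{eq:wick}) holds by analytic
continuation. Precisely, there is a real analytic path of admissible pairs
$(f_s,g)$, $0<s\le1$, with $f_1=f$, to which} (i) \emph{applies for small
$s$. Along any such path, the sum continues analytically to $W(f,g)$.}

\vspace{.2cm}

\noindent(iii) \emph{In a family with $\dot f=u\circ f$ and
$\dot g=v\circ g$,}
\begin{equation}\label{eq:varZ}
\partial_s\log Z=\frac c{12}\oint_{f(\gamma)}u\,S\tg\,dz
-\frac c{12}\oint_{g(\gamma)}v\,S\tf\,dz .
\end{equation}

\vspace{.3cm}

Continuation cannot be avoided in (ii). For $f=z/(1-\lambda z)$ and $g=z-a$,
the highest weight matrix element of $G_f^{-1}G_g$ is the binomial series of
$(1-\lambda a)^{-2h}$. For $h>0$ it diverges when $|\lambda a|>1$, although
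the pair is admissible for a suitable curve whenever $\lambda a\neq1$.

We prove (iii) first, then (i) and (ii), and we return to hulls in section
\ref{sec:hulls}.

\subsection{Variation of the partition function}

Keep $f$ fixed and let $\dot g=v\circ g$. Write $\dot{\tg}=a\circ\tg$ and
$\dot{\tf}=b\circ\tf$. Then $v$ is holomorphic and bounded outside
$g(\gamma)$, $a$ is holomorphic and bounded outside $F(\gamma)$, and $b$ is
holomorphic inside $F(\gamma)$. Differentiating (\ref{eq:diag}) gives
\begin{equation}\label{eq:split}
a-b=\tf_*v\qquad\mbox{on }F(\gamma).
\end{equation}
The derivatives of $\log F'$ and $\log g'$ are $a'(F)$ and $v'(g)$. After an
integration by parts, (\ref{eq:logs}) yields
$$
\dot\Lambda=\oint_\gamma a'(F)\,d\big(\log\tf'(g)-\log\tg'(f)\big)
+\oint_\gamma v'(g)\,d\big(\log\tf'(g)+\log g'\big).
$$
An integral $\oint p\,dr$ vanishes if $p$ and $r$ are holomorphic on the same
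side of the contour, infinity included. This removes the terms in
$\log\tg'$ and $\log g'$. It also lets us replace $a$ by $a-b=\tf_*v$. With
$N=\tf''/\tf'$ we have $(\tf_*v)'\circ\tf=v'+Nv$, so
$$
\dot\Lambda=\oint_{g(\gamma)}(2v'+Nv)\,N\,dz
=-2\oint_{g(\gamma)}v\,S\tf\,dz .
$$
Exchanging $(f,\tf)$ with $(g,\tg)$, and inside with outside, changes the
sign of $\Lambda$ and gives the variation in $f$. This proves (iii).

\subsection{Variation of the operator}\label{sec:varW}

Again keep $f$ fixed. By (\ref{eq:G}), the derivatives of $G_{\tg}$ and
$G_{\tf}^{-1}$ are $-G_{\tg}T[a]$ and $T[b]G_{\tf}^{-1}$. Together with
(\ref{eq:split}) and (\ref{eq:varZ}), this gives
\begin{equation}\label{eq:varW}
\dot W=-Z\,G_{\tg}\Big(T[\tf_*v]+\frac c{12}\oint_{g(\gamma)}v\,S\tf\,dz\Big)
G_{\tf}^{-1}.
\end{equation}
The right side is linear in $v$. A given matrix element involves finitely
many $L_n$, because $G_{\tf}^{-1}\ket x\in M$ and $\bra yG_{\tg}\in M^*$. It
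is therefore bounded by a constant times $\sup_{g(\gamma)}|v|$, locally
uniformly in families.

If $v$ is a Laurent polynomial, the contours shrink to $0$, and by
(\ref{eq:conj}) the bracket is $G_{\tf}^{-1}T[v]G_{\tf}$. Then
(\ref{eq:varW}) reads
\begin{equation}\label{eq:key}
\dot W=-W\,T[v].
\end{equation}
This is the equation (\ref{eq:G}) obeyed by $G_g$. Both the Wick identity and
the martingale follow from it.

\subsection{Summation of the series}

Let $\gamma$ be a circle centered at $0$. For some $\varepsilon>0$, the maps
$g_q(z)=q\,g(z/q)$, $|q|<1+\varepsilon$, form with $f$ a holomorphic
admissible family. It includes $q=0$, where $g_q$ is the identity. Hence the
Taylor series
$$
W(f,g_q)=\sum_{k\ge0}q^kW^{(k)},\qquad W^{(0)}=G_f^{-1},
$$
converges absolutely at $q=1$. It remains to identify its coefficients.

Define $w=\sum_{n\ge1}w_nz^{1-n}$ near infinity by $w\circ g=g-zg'$. Then
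$\partial_qg_q=v_q\circ g_q$, where
$$
v_q(z)=w(z/q)=\sum_{n\ge1}w_n\,q^{n-1}z^{1-n}.
$$
As $q\to0$, the terms with $n>k$ add up to $O(q^k)$, uniformly on
$g_q(\gamma)$. Apply (\ref{eq:key}) to the first $k$ terms, and the bound
following (\ref{eq:varW}) to the rest. The coefficient of $q^{k-1}$ gives
$$
k\,W^{(k)}=-\sum_{n=1}^kw_n\,W^{(k-n)}L_{-n}.
$$
By (\ref{eq:G}), the coefficients of $G_{g_q}=\sum_kq^kG^{(k)}$ obey the same
recursion, starting from $G^{(0)}=1$. By induction, $G^{(k)}$ raises the
level by exactly $k$, and $W^{(k)}=G_f^{-1}G^{(k)}$. So $\sum_kW^{(k)}$ is
the sum over intermediate levels defining $G_f^{-1}G_g$. This proves (i).

\vspace{.3cm}

For (ii), $W$ is analytic along every analytic family, so we only have to
exhibit a path. Let $\chi$ map $\{|z|>1\}$ conformally onto $D^*$, fixing
infinity, and put $\phi_s(z)=\chi(\chi^{-1}(z)/s)$. Since $\gamma$ is
analytic, $(f,s\phi_s)$ is admissible for $s$ in a complex neighborhood of
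$]0,1]$. Let $\tf_s$ be the inner map of its diagram, and set
$f_s(z)=\tf_s(sz)$. Then $f_s$ is analytic in $s$, and $f_1=f$. Moreover
$f_s$ is holomorphic and injective on and inside $\phi_s(\gamma)$. This
region contains $\overline D$ for $0<s\le1$, and it contains any given disc
when $s$ is small. So $(f_s,g)$ is admissible for $\gamma$, and for small $s$
also for a circle surrounding $\gamma$. The theorem is proved.

\subsection{The case of two hulls}\label{sec:hulls}

Let $f=f_A$ fix $0$, and let $g=f_B$ be $z+O(1)$ at infinity. The assumptions
of \cite{bb} are that the hulls do not touch, that the four maps in
(\ref{eq:wick0}) are regular at their base points, and that the diagram is
generic. Together they say that
$$
B^*\cup\{0\}\cup f_B^{-1}(0)\qquad\mbox{and}\qquad
A^*\cup\{\infty\}\cup f_A^{-1}(\infty)
$$
are disjoint. The pair is admissible for any analytic Jordan curve separating
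the first set from the second. By uniqueness in (\ref{eq:diag}),
$\tf=f_{\tilde A}$ and $\tg=f_{\tilde B}$, so (\ref{eq:wick}) is
(\ref{eq:wick0}). When the curve is symmetric under conjugation and
$\log f'(0)$ is real, $\log\tf'(0)$ is real too. By (\ref{eq:hw}),
\begin{equation}\label{eq:diagel}
\bra hG_{f_A}^{-1}G_{f_B}\ket h=Z\,f_{\tilde A}'(0)^h ,
\end{equation}
and in particular $Z$ is the vacuum expectation value. The other form of the
identity given in \cite{bb}, $G_gG_{\tf}=Z\,G_fG_{\tg}$, is the theorem for
the pair $(f^{-1},\tg)$ and the curve $f(\gamma)$. Indeed the diagram of that
pair is $g\circ f^{-1}=\tf^{-1}\circ\tg$, and its $\Lambda$ is the opposite
of ours.

The number $Z$ depends only on the hulls. It does not depend on $\gamma$,
since the contour in (\ref{eq:W}) can be shrunk onto $B^*$. It is visibly
unchanged when $f_B$ is translated. Finally, following $f_A$ by a homography
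that fixes $0$ amounts to deformations with $u$ quadratic. These contribute
nothing to (\ref{eq:varZ}), because $S\tg=O(z^{-4})$.

Now let the hulls grow from the empty set, with
$\partial_sf_{A_s}=u_s\circ f_{A_s}$ and
$\partial_tf_{B_t}=v_t\circ f_{B_t}$. Integrating (\ref{eq:varZ}) with one
hull held at its final value gives the formulae of \cite{bb}:
$$
\log Z(A,B)=\frac c{12}\int ds\oint u_s\,Sf_{\tilde B}\,dz
=-\frac c{12}\int dt\oint v_t\,Sf_{\tilde A}\,dz .
$$
If both hulls vary, write $\partial_s\tf=\tilde u\circ\tf$ and
$\partial_t\tg=\tilde v\circ\tg$. The variation of the Schwarzian and
(\ref{eq:split}) give
$$
\partial_s\partial_t\log Z=-\frac c{12}\oint\tilde u'''\,\tf_*v_t\,dz
=-\frac c{12}\oint\tilde u'''\,\tilde v\,dz .
$$
Writing $\tilde u'''$ as a Cauchy integral turns this into their symmetric
fourfold integral, up to the orientation of a contour.

\subsection{An explicit computation: two slits}

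Take $A=[ia,i\infty[$ and $B=\,]0,ib]$ with $b<a$. Then
$f=z(1+z^2/a^2)^{-1/2}$, $g=(z^2+b^2)^{1/2}$, and $F$ is a multiple of
$(z^2+b^2)^{1/2}(z^2+a^2)^{-1/2}$. Here $F'$ is proportional to $f'g'$, so
the residues at $\pm ia$ give
$$
\Lambda=2\oint\log g'\,d\log f'
=3\oint\log\Big(1+\frac{b^2}{z^2}\Big)\frac{z\,dz}{z^2+a^2}
=-3\log\Big(1-\frac{b^2}{a^2}\Big).
$$
Thus $Z=(1-b^2/a^2)^{-c/8}$, in agreement with \cite{bb}.

\section{The partition function as a martingale}

Let $A$ be a hull with $0\notin A^*$, and let $f=f_A$ fix $0$. Let $\tau$ be
the first time at which $K_t^*$ meets $A^*$ or the pole of $f$. The second
possibility is absent if $f$ fixes infinity. For $t_1<\tau$, a symmetric
curve $\gamma$ surrounding $K_{t_1}^*$ closely makes $(f,k_t)$ admissible for
all $t\le t_1$. Any two such curves enclose a third, so
$$
W_t=W(f,k_t)=G_{f_A}^{-1}G_{k_t},\qquad t<\tau,
$$
does not depend on this choice and is adapted. The second equality is the
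theorem.

\subsection{Ito's formula}

Put $\Phi(t,a)=W(f,g_t-a)$ for $a$ near $\xi_t$. Varying $a$ corresponds to
$v=-1$. Varying $t$ at $a=\xi_t$ corresponds to $v=2/z$. Both are Laurent
polynomials, so (\ref{eq:key}) gives
$$
\partial_a\Phi=\Phi L_{-1},\qquad \partial_a^2\Phi=\Phi L_{-1}^2,\qquad
\partial_t\Phi\big|_{a=\xi_t}=-2\,\Phi L_{-2}.
$$
The matrix elements of $\Phi$ are adapted, $C^1$ in $t$ and holomorphic in
$a$. Ito's formula holds for such random functions
\cite[Exercise IV.3.12]{ry}, and yields
\begin{equation}\label{eq:ito}
dW_t=W_t\Big(\frac\kappa2L_{-1}^2-2L_{-2}\Big)dt+W_tL_{-1}\,d\xi_t .
\end{equation}
For $A$ empty this is the stochastic equation for $G_{k_t}$.

\subsection{The martingale}

Take\footnote{The factor $3\kappa-8$ is misprinted as $8\kappa-3$ in the
arXiv version of \cite{bb}.}
$$
h=\frac{6-\kappa}{2\kappa},\qquad c=\frac{(6-\kappa)(3\kappa-8)}{2\kappa}.
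$$
In the Verma module, $L_1$ and $L_2$ send
$(\frac\kappa2L_{-1}^2-2L_{-2})\ket h$ to $(\kappa(2h+1)-6)L_{-1}\ket h$ and
$((3\kappa-8)h-c)\ket h$, and both vanish. Let $M$ be the quotient by the
submodule generated by this singular vector, and let $\ket\omega$ be its
highest weight vector. The drift in (\ref{eq:ito}) annihilates $\ket\omega$.
Hence $\bra yW_t\ket\omega$ is a local martingale on $[0,\tau[$ for every
$\bra y\in M^*$.

It remains to evaluate this for $\bra y=\bra\omega$. Let
$f_{\tilde A_t}=\tg_t\circ f_A\circ g_t^{-1}$, where $\tg_t=z+O(1)$
uniformizes the complement of $f_A(K_t^*)$. The additive constant in $\tg_t$
plays no role. The inner map of the pair $(f,k_t)$ is
$\tf(z)=f_{\tilde A_t}(z+\xi_t)-f_{\tilde A_t}(\xi_t)$. Since $Z$ does not
depend on $a$, formula (\ref{eq:varZ}) with $v=2/z$ gives
$\partial_t\log Z=-\frac c6Sf_{\tilde A_t}(\xi_t)$, and $Z=1$ at $t=0$. By
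(\ref{eq:diagel}) we conclude:

\vspace{.3cm}

\noindent\emph{For every $\kappa>0$ and $t<\tau$,}
$$
\bra\omega G_{f_A}^{-1}G_{k_t}\ket\omega
=f_{\tilde A_t}'(\xi_t)^h\,
\exp\Big(-\frac c6\int_0^tSf_{\tilde A_s}(\xi_s)\,ds\Big),
$$
\emph{and this process is a local martingale.}

\vspace{.3cm}

\noindent It is the martingale of Lawler, Schramm and Werner \cite{lsw}.

\appendix

\section{Construction of the diagram (\ref{eq:diag})}

Glue the closed interior of $g(\gamma)$ to the closed exterior of $f(\gamma)$
by $f\circ g^{-1}$. The result is a compact connected Riemann surface
$\Sigma$, in which $\gamma$ is the seam. A solution $(\tf,\tg)$ of
(\ref{eq:diag}) is a meromorphic function on $\Sigma$ that vanishes at the
point $0$ of the first piece, and whose only pole is $z+O(1)$ at the point
$\infty$ of the second. Such a function is unique, because holomorphic
functions on $\Sigma$ are constant. It has degree one, so it maps $\Sigma$
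conformally onto the sphere.

For existence, consider the operator on $C(\gamma)$ given by
$$
Ku(z)=\oint_\gamma\Big(\frac{f'(w)}{f(w)-f(z)}
-\frac{g'(w)}{g(w)-g(z)}\Big)u(w)\,dw .
$$
The poles at $w=z$ cancel, so the kernel is holomorphic near
$\gamma\times\gamma$. Hence $K$ is compact, and any solution of
$(1+K)u=\lambda f$, $\lambda\in\mathbb C$, is holomorphic near $\gamma$.

A function $p$ holomorphic near a Jordan curve splits uniquely as
$p=p_++p_-$, with $p_+$ holomorphic inside, and $p_-$ holomorphic outside and
vanishing at infinity. For $u$ holomorphic near $\gamma$, Cauchy's formula
gives
$$
(1+K)u=(u\circ f^{-1})_+\circ f+(u\circ g^{-1})_-\circ g .
$$
Indeed, integrate both terms of $K$ on a contour just outside $\gamma$.
Moving the second one just inside produces the residue $u(z)$.

The right side is itself the splitting of $(1+K)u$ along $\gamma$. So
$(1+K)u=\lambda f$ means that $u\circ g^{-1}$ extends holomorphically inside
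$g(\gamma)$, and that $u\circ f^{-1}$ extends outside $f(\gamma)$ as
$\lambda z+O(1/z)$. For $\lambda=0$ this is a holomorphic function on
$\Sigma$ vanishing at $\infty$, so $u=0$. By the Fredholm alternative, $1+K$
is invertible. The case $\lambda=1$ then gives the required function:
$$
F=u-\oint_\gamma u\,\frac{dg}{g},\qquad u=(1+K)^{-1}f .
$$

In a family, $K$ and $(1+K)^{-1}$ are $C^1$, or holomorphic, in operator
norm. The same regularity holds for $u=f-Ku$ on a fixed neighborhood of
$\gamma$, and therefore for $\tf$ and $\tg$, which are Cauchy integrals of
$F$.

\end{document}
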